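# Optimal Refugee Resettlement by Repairing One Choice at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Optimal Refugee Resettlement, $n$ families are assigned to $m$ places subject to lower and upper quotas on $t$ services. Chen, Schlotter and Simola gave two fixed-parameter algorithms for a single service. One takes the largest requirement $r_{\max}$ as its parameter and assumes equal utilities or preferences. The other takes $m+r_{\max}$ and allows arbitrary ones. We derive both from a pigeonhole lemma and a longest-path computation, using no external theorem. The argument also gives their algorithms for several services, and it settles their question about the parameter $m+t+r_{\max}$.

## 1 Introduction

More than a hundred million people live in forced displacement. For those who are resettled, an agency must decide which community receives which family. In the model of Delacrétaz et al. [5] and Ahani et al. [1], families consume services such as beds and school seats, and each place has quotas on these services. The goal is an assignment that meets the quotas and either has maximum utility or is Pareto-optimal.

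Even meeting the quotas is NP-hard. Chen, Schlotter and Simola [2] showed that small requirements make the problems fixed-parameter tractable (FPT) in several settings. Their principal results are the two single-service algorithms, Theorems 1 and 3 of [2]. We give simpler proofs of both at full strength, and of their extensions; see Table 1.

| Services | Parameter | Utilities or preferences | Proof in [2] | Here |
|---|---|---|---|---|
| one | $r_{\max}$ | equal | Thm. 1: residue types, Lenstra's algorithm | Theorem 1 |
| one | $m+r_{\max}$ | arbitrary | Thm. 3: two closeness claims, color-coding | Theorem 2 |
| any number | $t+r_{\max}$ | equal | Thm. 6: $N$-fold integer programming | Theorem 3 |
| any number | $m+t+r_{\max}$ | arbitrary | Thm. 7: Lenstra's algorithm; open for arbitrary utilities | Theorem 4 |

*Table 1. All results allow lower quotas. Theorem numbers of [2] refer to the arXiv version.*

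**Single service.** The main idea is to pad every place with unit fillers until it is exactly full. The difference between two solutions is then a sequence of small vectors with sum zero, and it falls apart into short zero-sum pieces. If one participant's options change, only the piece containing that participant matters. One longest-path computation therefore restores optimality.

Adding a family and raising a lower quota are both changes of this kind. So one short exchange argument replaces the two chain constructions in the proof of [2, Theorem 3]. The longest path replaces its guessing, color-coding and derandomization. The dependence on $m$ also drops from doubly exponential to $(m+r_{\max})^{O(m^2)}$. For the parameter $r_{\max}$ alone, we cut large places into small ones and run the same algorithm.

**Multiple services.** The proof for $m+r_{\max}$ works unchanged for $m+t+r_{\max}$. The parameter $t+r_{\max}$ needs one more application of the pigeonhole lemma.

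**Related work.** From [2] we keep three ideas: inserting families before raising lower quotas, using blocks of families with equal requirements, and turning preferences into utilities. Mnich and Wiese [10] exchanged such blocks earlier in scheduling.

The closest general results are the algorithms for $N$-fold integer programs of Hemmecke et al. [7], Knop et al. [9] and Eisenbrand et al. [6]. They imply the fixed-parameter tractability in Proposition 1 below, and hence in Theorem 4. The contribution here is the proof.

Those algorithms combine a bound on Graver basis elements with a dynamic program. They also need a separate search for a feasible starting point, a choice of step lengths and a convergence analysis; parts of [6, 9] further use proximity to a continuous relaxation. We need only the first two ingredients, because we start from a trivial instance and remain exactly optimal after every step.

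Our layered graph and the two-level grouping in Theorem 3 follow [6, 7]. Lemma 1 is a bound of the kind proved in [6, 11]. Its proof follows a segment through rounded points, an idea we recall from Pottier [11]. Exchanging a common piece between two optima is the classical sensitivity argument of Cook et al. [3]. Rohwedder [12] uses unit dummy jobs and a similar proportional ordering. Cslovjecsek et al. [4] split large right-hand sides in much greater generality than we do in Theorem 1. Jansen et al. [8] obtain a better dependence on the largest size for Multiple Knapsack, which has neither lower quotas nor place-dependent utilities.

**Paper structure.** Section 2 defines the problems. Section 3 contains the algorithm and both single-service theorems. Section 4 treats several services, and Section 5 concludes.

## 2 Preliminaries

We write $[N]=\{1,\dots,N\}$, compare vectors coordinatewise, and denote the $k$-th unit vector by $\boldsymbol e_k$.

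An instance of Refugee Resettlement (RR) has families $f_1,\dots,f_n$, places $p_1,\dots,p_m$ and $t$ services. Family $f_i$ has a *requirement* $\boldsymbol r_i\in\mathbb N^t$. Place $p_j$ has *quotas* $\underline{\boldsymbol c}_j,\bar{\boldsymbol c}_j\in\mathbb N^t$.

**Assignments.** An *assignment* sends each family to a place or leaves it unassigned. The *load* of a place is the total requirement of the families sent there. The assignment is *feasible* if every load lies between the two quotas of its place.

**Utilities.** Sending $f_i$ to $p_j$ yields utility $\boldsymbol u_i[j]\in\mathbb Z$, and an unassigned family yields $0$. Utilities are *equal* if all $\boldsymbol u_i[j]$ are the same positive number. In that case the goal is to assign as many families as possible.

**Preferences and Pareto-optimal assignments.** Alternatively, $f_i$ has a weak order $\succeq_i$ on its *acceptable* places and prefers each of them to being unassigned. An assignment is *acceptable* if it sends families only to places they accept. A feasible acceptable assignment is *Pareto-optimal* if no other such assignment makes some family better off and none worse off. Preferences are *equal* if every family accepts all places and is indifferent between them.

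**Central problems.** Feasible-RR asks for a feasible assignment, MaxUtil-RR for one of maximum total utility, and Pareto-RR for a Pareto-optimal one. In each case we find such an assignment or report that none exists. An algorithm for MaxUtil-RR with equal utilities also solves Feasible-RR.

For Pareto-RR, let the utility of an acceptable place $p$ for $f_i$ be the number of acceptable places $p'$ with $p\succeq_i p'$. A Pareto-improvement strictly increases the total utility. It therefore suffices to maximize utility over the feasible acceptable assignments. Equal preferences give equal utilities.

**Parameterization.** We abbreviate $r_{\max}$, the largest entry of any requirement, to $r$, and assume $m,t,r\ge1$. Running times count arithmetic operations on numbers of polynomial bit length, so utilities may be written in binary.

## 3 Single service

Both theorems of this section are encodings into the following problem.

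> **Multiple-Choice Knapsack (MCK)**
>
> **Input:** Nonempty lists $L_1,\dots,L_N\subseteq\{0,\dots,\Delta\}^d$ with $\Delta\ge1$, an integer value for each vector in each list, and bounds $\underline{\boldsymbol b},\bar{\boldsymbol b}\in\mathbb N^d$.
>
> **Task:** Choose $\boldsymbol x_h\in L_h$ for every $h$, with $\underline{\boldsymbol b}\le\sum_h\boldsymbol x_h\le\bar{\boldsymbol b}$ and maximum total value, or report that no choice meets the bounds.

A choice that meets the bounds is a *solution*. An instance has *target* $\boldsymbol b$ if both bounds equal $\boldsymbol b$. Let $q$ bound the number of distinct vectors among $\boldsymbol 0,\boldsymbol e_1,\dots,\boldsymbol e_d$ and the members of all lists. One may always take $q=(\Delta+1)^d$.

We begin with the pigeonhole lemma. A set of indices is *zero-sum* if the corresponding vectors add up to $\boldsymbol 0$.

**Lemma 1.** *Let $\boldsymbol z_1,\dots,\boldsymbol z_N\in\{-\Delta,\dots,\Delta\}^d$ have sum $\boldsymbol 0$, and suppose that at most $Q$ distinct vectors occur among them. Then $[N]$ can be partitioned into zero-sum sets of size at most $Q(2Q\Delta+1)^d$.*

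*Proof.* Removing a zero-sum subset from a zero-sum set leaves a zero-sum set. So it suffices to bound the size of a minimal nonempty zero-sum set $G$.

Let each vector $\boldsymbol v$ occur $n_{\boldsymbol v}$ times in $G$, and put $\mu=\max_{\boldsymbol v} n_{\boldsymbol v}$. For $s=0,\dots,\mu-1$, let $G_s$ consist of the first $\lfloor s\,n_{\boldsymbol v}/\mu\rfloor$ occurrences of each $\boldsymbol v$. A most frequent vector gains one occurrence at every step, so
$$G_0\subsetneq G_1\subsetneq\dots\subsetneq G_{\mu-1}\subsetneq G .$$
The sums over the $\mu$ sets $G_s$ are distinct. Otherwise the difference of two of these sets would contradict the minimality of $G$.

On the other hand, $\sum_{\boldsymbol v}(s\,n_{\boldsymbol v}/\mu)\,\boldsymbol v=\boldsymbol 0$, and rounding changes each of the at most $Q$ coefficients by less than $1$. Hence every sum lies in $\{-Q\Delta,\dots,Q\Delta\}^d$. It follows that $\mu\le(2Q\Delta+1)^d$, and $|G|\le Q\mu$. ∎

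The next lemma repairs an optimum after one list has been replaced.

**Lemma 2.** *Let $J$ and $J'$ be MCK instances with the same target that differ only in their $g$-th list and its values. Let $q$ bound the number of vectors in the two instances together. Given an optimal solution $x$ of $J$, we can solve $J'$ in time $(q\Delta)^{O(d^2)}N$.*

*Proof.* Put $K=q^2(2q^2\Delta+1)^d$. We first show that if $J'$ has a solution, then it has an optimal one that differs from $x$ in at most $K$ lists.

Let $y$ be optimal for $J'$. The differences $\boldsymbol y_h-\boldsymbol x_h$ sum to $\boldsymbol 0$, and at most $q^2$ of them are distinct. By Lemma 1, the index $g$ lies in a zero-sum set $G$ with $|G|\le K$. Exchange the two solutions on $G$:

- $x'$ follows $y$ on $G$ and $x$ elsewhere;
- $y'$ follows $x$ on $G$ and $y$ elsewhere.

Both still meet the target. Since $g\in G$, the choice $x'$ is a solution of $J'$ and $y'$ is a solution of $J$. Moreover,
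$$\operatorname{val}_{J'}(x')+\operatorname{val}_{J}(y')=\operatorname{val}_{J'}(y)+\operatorname{val}_{J}(x).$$
As $\operatorname{val}_J(y')\le\operatorname{val}_J(x)$, the solution $x'$ is optimal for $J'$.

Every prefix sum of $x'-x$ lies in $B=\{-K\Delta,\dots,K\Delta\}^d$. Build an acyclic digraph on $\{0,\dots,N\}\times B$ as follows. For each vector $\boldsymbol v$ in the $h$-th list of $J'$, add all arcs
$$(h-1,\boldsymbol s)\longrightarrow(h,\ \boldsymbol s+\boldsymbol v-\boldsymbol x_h)$$
that stay within the vertex set, weighted by the value of $\boldsymbol v$.

Every path from $(0,\boldsymbol 0)$ to $(N,\boldsymbol 0)$ spells out a solution of $J'$ whose value is the weight of the path. If $J'$ has a solution, then $x'$ gives such a path. So a longest path is an optimal solution, and if there is no path then $J'$ has no solution. The digraph has at most $Nq|B|=(q\Delta)^{O(d^2)}N$ arcs. ∎

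We can now reach any instance from a trivial one by changing one list at a time.

**Proposition 1.** *MCK can be solved in time $(q\Delta)^{O(d^2)}N^2$.*

*Proof.* Cap the entries of $\bar{\boldsymbol b}$ at $N\Delta$, and reject unless $\underline{\boldsymbol b}\le\bar{\boldsymbol b}$. For each coordinate $k$, add $\bar{\boldsymbol b}[k]$ *filler* lists $\{\boldsymbol 0,\boldsymbol e_k\}$ with all values $0$. Take $\bar{\boldsymbol b}$ as the target. To *close* a list is to replace it by $\{\boldsymbol 0\}$ with value $0$, and to *open* it is to restore it.

Start with all original lists closed. The only solution then takes the unit vector from every filler. Make the following changes one at a time, applying Lemma 2 after each:

1. Open the $N$ original lists.
2. For each $k$, close $\underline{\boldsymbol b}[k]$ of the fillers of coordinate $k$.

At the end, the fillers can contribute exactly the integer vectors between $\boldsymbol 0$ and $\bar{\boldsymbol b}-\underline{\boldsymbol b}$. The last instance is therefore equivalent to the input, with the same values.

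If the input has a solution, then so does every intermediate instance: keep its choices in the open original lists and complete them with fillers. In step 1 this works because all vectors are nonnegative and all fillers are open. In step 2 it works because at most $\bar{\boldsymbol b}-\underline{\boldsymbol b}$ is missing. So we may reject as soon as Lemma 2 finds no solution.

There are at most $N(1+d\Delta)$ lists, and each is changed at most once. This gives the running time. ∎

For the parameter $r_{\max}$ alone, each place gets a list describing what it may receive. To keep these vectors small, we first cut large places into pieces.

**Theorem 1.** *For $t=1$, Feasible-RR, MaxUtil-RR with equal utilities and Pareto-RR with equal preferences are FPT with respect to $r_{\max}$.*

*Proof.* It suffices to maximize the number of assigned families. Assign the families with requirement $0$ anywhere and remove them. Cap all upper quotas at $nr$, and reject if some lower quota exceeds its upper quota.

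Put $\rho=r!$ and $\Delta=(r+2)\rho$. Any set of families with total requirement at least $r\rho$ contains a *block*, meaning a subset with total requirement exactly $\rho$. Indeed, for some $a\in[r]$ the families with requirement $a$ contribute at least $\rho$, and we take $\rho/a$ of them.

Consider a place with quotas $[\ell,c]$, where $c\ge\Delta$. Let $\ell'=\rho$ if $\ell\ge r\rho$, and $\ell'=0$ otherwise. Replace the place by two places with quotas
$$[\ell',\rho]\qquad\text{and}\qquad[\ell-\ell',\,c-\rho].$$
Feasible loads of the new places add up to a feasible load of the old one. Conversely, a set of families with total requirement $\lambda\in[\ell,c]$ can be divided feasibly between the new places:

- If $\ell\ge r\rho$, send a block to the first place and the rest to the second.
- If $\ell<r\rho$ and $\lambda\le c-\rho$, send everyone to the second place.
- If $\ell<r\rho$ and $\lambda>c-\rho$, then $\lambda>(r+1)\rho$. Send a block to the first place. The remaining load lies in $[r\rho,\,c-\rho]$, which suits the second.

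Repeat until all upper quotas are below $\Delta$. This leaves at most $m(n+1)$ places.

Now give each place the list of all $\boldsymbol x\in\mathbb N^r$ for which $\sum_a a\,\boldsymbol x[a]$ lies within its quotas, with value $\sum_a\boldsymbol x[a]$. Here $\boldsymbol x[a]$ counts the families with requirement $a$ that the place receives. Use the bounds $\boldsymbol 0$ and $(n_1,\dots,n_r)$, where $n_a$ is the number of families with requirement $a$.

Solutions describe exactly the feasible assignments, up to permuting families with the same requirement, and their value counts the assigned families. Proposition 1 applies with $d=r$ and $q=(\Delta+1)^r$. ∎

When $m$ is also a parameter, each family gets a list instead, and no preparation is needed.

**Theorem 2.** *For $t=1$, MaxUtil-RR and Pareto-RR can be solved in time $(m+r_{\max})^{O(m^2)}n^2$. In particular, they are FPT with respect to $m+r_{\max}$.*

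*Proof.* Take one coordinate per place, bounded by its quotas. The list of $f_i$ contains $\boldsymbol 0$ with value $0$ and, for each place $p_j$, the vector $r_i\boldsymbol e_j$ with value $\boldsymbol u_i[j]$. For Pareto-RR, omit the unacceptable places. If $r_i=0$, these vectors coincide and we keep a most valuable option.

Solutions are feasible assignments (acceptable ones for Pareto-RR), and their value is their utility. Apply Proposition 1 with $d=m$, $\Delta=r$ and $q=mr+1$. ∎

## 4 Multiple services

We first extend Theorem 1. The encoding now has unbounded dimension, but each list touches the load of only one place.

**Theorem 3.** *Feasible-RR, MaxUtil-RR with equal utilities and Pareto-RR with equal preferences are FPT with respect to $t+r_{\max}$.*

*Proof.* Let $R$ be the set of distinct requirement vectors, so $|R|\le(r+1)^t$. Give each place $t$ *load coordinates*, bounded by its quotas. Give each $\boldsymbol a\in R$ a *counter* coordinate, bounded by $0$ and the number of families with requirement $\boldsymbol a$.

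For each place $p_j$ and family $f_i$, create a list of two vectors. One is $\boldsymbol 0$, with value $0$. The other has value $1$ and equals $\boldsymbol r_i$ on the load coordinates of $p_j$, $1$ on the counter of $\boldsymbol r_i$, and $0$ elsewhere. A solution prescribes how many families of each requirement go to each place, without using more than exist. Such families are interchangeable, so the optimal value is the largest number of families in a feasible assignment.

Run the algorithm of Proposition 1. Call a list, open or closed, *attached to $p_j$* if it was created for $p_j$ or is a filler for one of its load coordinates. Order the lists place by place, with the counter fillers last. The number of lists is polynomial in $n,m,t,r$, and each list has at most two vectors. It remains to bound $K$ and the size of the layers in the proof of Lemma 2 by functions of $t+r$.

*The bound $K$.* The differences $\boldsymbol y_h-\boldsymbol x_h$ of the lists attached to $p_j$ sum to zero on the load coordinates of $p_j$, since all other lists vanish there. Apply Lemma 1 to these $t$ coordinates. It partitions the attached lists into *bundles* of size at most $K_1$, where $K_1$ depends only on $t$ and $r$. Make each counter filler a bundle of its own.

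The sum of the differences over a bundle vanishes on all load coordinates. On the counters, its entries have absolute value at most $K_1$. These sums add up to $\boldsymbol 0$. Lemma 1 in dimension $|R|$ therefore groups the bundles into zero-sum sets of at most $K_2$ bundles, where $K_2$ also depends only on $t$ and $r$. Thus $g$ lies in a zero-sum set of at most $K=K_1K_2$ lists, and the exchange argument applies with this $K$.

*The layers.* Suppose that the $h$-th list is not attached to $p_j$. Then the first $h$ lists include either all or none of the lists attached to $p_j$. Since $x'$ and $x$ meet the same target, the $h$-th prefix sum of $x'-x$ vanishes on the load coordinates of $p_j$. So at most $t+|R|$ specified coordinates of this prefix sum can be nonzero, and layer $h$ needs at most $(2Kr+1)^{t+|R|}$ vertices. ∎

Finally, the proof of Theorem 2 made no real use of $t=1$. The following theorem removes the restriction on the number of utility values in [2, Theorem 7].

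**Theorem 4.** *MaxUtil-RR and Pareto-RR can be solved in time $(m+r_{\max})^{O(m^2t^3)}n^2$. In particular, they are FPT with respect to $m+t+r_{\max}$.*

*Proof.* Proceed as in Theorem 2, with $t$ coordinates per place. The option of sending $f_i$ to $p_j$ is the vector that equals $\boldsymbol r_i$ on the coordinates of $p_j$ and $0$ elsewhere. Apply Proposition 1 with $d=mt$, $\Delta=r$ and $q=m(r+1)^t$. ∎

## 5 Conclusion

The four algorithms of [2] that use $r_{\max}$ as a parameter all follow from one fact: once the quotas are filled exactly, changing one list disturbs an optimum in only a bounded number of lists. We have not tried to optimize the running times. It would be interesting to know whether the exponent $O(m^2)$ in Theorem 2 can be lowered to $O(m)$.

## References

[1] N. Ahani, T. Andersson, A. Martinello, A. Teytelboym and A. C. Trapp. Placement optimization in refugee resettlement. *Operations Research* 69(5):1468–1486, 2021.

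[2] J. Chen, I. Schlotter and S. Simola. Parameterized algorithms for optimal refugee resettlement. *ECAI 2024*, 3413–3420. arXiv:2408.08392.

[3] W. Cook, A. M. H. Gerards, A. Schrijver and É. Tardos. Sensitivity theorems in integer linear programming. *Mathematical Programming* 34, 1986.

[4] J. Cslovjecsek, M. Koutecký, A. Lassota, M. Pilipczuk and A. Polak. Parameterized algorithms for block-structured integer programs with large entries. *TheoretiCS*, 2025. arXiv:2311.01890.

[5] D. Delacrétaz, S. D. Kominers and A. Teytelboym. Matching mechanisms for refugee resettlement. *American Economic Review*, 2023.

[6] F. Eisenbrand, C. Hunkenschröder and K.-M. Klein. Faster algorithms for integer programs with block structure. *ICALP 2018*. arXiv:1802.06289.

[7] R. Hemmecke, S. Onn and L. Romanchuk. $n$-Fold integer programming in cubic time. *Mathematical Programming* 137, 2013.

[8] K. Jansen, F. Ohnesorge and B. Schumacher. Canonical truncation for mixed-integer and combinatorial $n$-fold optimization. arXiv:2611.16820, 2026.

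[9] D. Knop, M. Koutecký and M. Mnich. Combinatorial $n$-fold integer programming and applications. *Mathematical Programming* 184, 2020. arXiv:1705.08657.

[10] M. Mnich and A. Wiese. Scheduling and fixed-parameter tractability. *Mathematical Programming* 154:533–562, 2015.

[11] L. Pottier. Minimal solutions of linear Diophantine systems: bounds and algorithms. *RTA 1991*.

[12] L. Rohwedder. ETH-tight FPT algorithm for makespan minimization on uniform machines. *ICALP 2025*. arXiv:2501.04859.
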